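# Distinguishing noisy boson sampling from low-order simulations with a constant number of runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noisy boson sampling with $N$ bosons in $M$ ports can be approximated classically by keeping multiboson interference only up to a fixed order $K$. The known lower bound on the error is proportional to $(N/M)^{K+1}$, which suggests that the approximation becomes hard to detect at low density of bosons. We prove that it does not. For Haar-random interferometers with $M\gg N^2$ we find the exact limiting total variation distance to the best approximation of order $K$. It is a positive constant fixed by $K$ and the noise. A polynomial-time test reaches the optimal error probability, with a number of runs independent of $N$ and $M$. For $M\ll N^2$ we show that the standard truncation breaks down, its error diverging for every $K\ge2$. The mean error is therefore bounded away from zero uniformly over all $M\ge N$.

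## 1 Introduction

In boson sampling [1], $N$ single bosons pass through a random $M$-port interferometer and are counted at the output. The ideal distribution is believed to be hard to sample classically. Losses and partial distinguishability, however, suppress interference of high order [2], and the algorithms of Refs. [3–5] exploit this by discarding all orders above some $K$. In the no-collision regime $M\gg N^2$ their error is $O((\xi\sqrt\eta)^{K+1})$, where $\xi$ is the overlap of the internal states and $\eta$ is the transmission.

Can the output data reveal that such an approximation was used in place of the device? Shchesnovich [6] (see also Ref. [7]) showed that they can. From the probability of no counts in one output port he obtained the asymptotic lower bound

$$W_1=\frac{(\xi\eta\rho)^{K+1}}{1+\xi\eta\rho}\,e^{-1-\nu-\eta\rho},\qquad \rho=\frac NM, \tag{1}$$

on the total variation distance, where $\nu$ is the dark count rate. In the no-collision regime this bound vanishes, and the test needs at least of order $\rho^{-2K-1}\gg N^{2K+1}$ runs. Ref. [6] asked whether better approximations of the same order narrow the gap between the upper and lower bounds, and whether far fewer runs can suffice. It also noted the absence of an upper bound beyond the no-collision regime.

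The present work settles these three points. In the no-collision regime we replace Eq. (1) by a constant and show that this constant is optimal. We give an efficient test that uses the optimal number of runs. For $M\ll N^2$ we show that the upper bound is false.

Other efficient tests use row norms [8], two-port correlators [9], binned counts [10] or marginal bunching [11]. To our knowledge, none has been shown to detect missing interference of arbitrary fixed order from a bounded number of runs at vanishing density. The likelihood method of Ref. [12] needs few runs but is not computationally efficient. On the simulation side, the quasi-polynomial algorithm of Ref. [13] has been followed by polynomial-time samplers for constant loss [14–16], which rest on upper bounds for truncation errors. We supply lower bounds.

Our method builds on the orthogonal expansion of a squared Gaussian permanent due to Kalai and Kindler [2] (see also Refs. [3, 4, 14]). Resumming such expansions by cycles goes back to Refs. [17, 18], and Banerjee and Ma [19] used bipartite signed cycles to analyze likelihood ratios in spiked matrix models.

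Section 2 describes the model and states the results, and section 3 discusses them. The proofs are in Appendices A–E.

## 2 Noisy boson sampling and its low-order approximations

We use the uniform noise model of Ref. [6]. The interferometer is $\sqrt\eta\,U$, where the Haar-random unitary $U$ is drawn once, is known, and is used in all runs. The distinguishability function is $J(\sigma)=\xi^{N-c_1(\sigma)}$, where $c_1(\sigma)$ counts the fixed points of $\sigma\in S_N$. Each detector has Poisson dark counts of mean $\nu=\kappa\rho$, so there are $\kappa$ dark counts per input boson on average.

The parameters $0<\xi,\eta\le1$ and $\kappa\ge0$ are fixed. Limits are taken as $N\to\infty$, in probability over $U$. We write $\langle\cdot\rangle$ for the Haar average, $(N)_k$ for the falling factorial and $\Phi$ for the standard normal distribution function.

### Output distribution

A run yields $n$ counts, of which $r$ are bosons. Here $r$ is binomial with parameters $N,\eta$, and $n-r$ is an independent Poisson variable of mean $\kappa N$. Let $\pi_n$ be the law of $n$. We list the ports of the counts in random order, $\mathbf l=(l_1,\dots,l_n)$, which does not change total variation distances, and form the $N\times n$ matrix $X_{jb}=\sqrt M\,U_{j,l_b}$. The distribution in Appendix A of Ref. [6] then reads

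$$p_J(\mathbf l)=\frac{\pi_n}{M^n}L_J(X),\qquad L_J(X)=\mathop{\mathrm{avg}}_{r,B,\mathbf j}\ \sum_\sigma J(\sigma)\prod_{b\in B}X_{j_b,b}X^*_{\sigma(j_b),b}. \tag{2}$$

In the average, $r$ has its conditional law given $n$, $B$ is a uniform $r$-subset of the columns, and $\mathbf j$ is a uniform injection of $B$ into the rows. The sum is over the $\sigma$ that fix every row outside $\mathbf j(B)$. We write $p=p_J$.

Equivalently, in the term $\sigma$, boson $j$ reaches port $l$ with weight $\eta U_{jl}U^*_{\sigma(j)l}$ and is lost with weight $(1-\eta)\delta_{j,\sigma(j)}$. By unitarity, keeping each count independently with probability $\zeta$ replaces $(\eta,\kappa)$ by $(\zeta\eta,\zeta\kappa)$, for any function $J$. We call this *thinning*. It cannot increase the distance $\mathcal D(p,q)=\frac12\sum|p-q|$.

### Approximations of order $K$

An *approximation of order $K$* is any $q=p_{J'}$ such that $J'$ vanishes on all permutations having a cycle longer than $K$. We require only that $J'$ is independent of $U$, with $|J'|\le1$, $J'(\mathrm{id})=1$ and $J'(\sigma^{-1})=J'(\sigma)^*$. The class contains:

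- the truncation $p^{(K)}$ of Refs. [3–5], which keeps $J(\sigma)$ when $\sigma$ moves at most $K$ points;
- the model $p_+^{(K)}$ of Ref. [6], which keeps $J(\sigma)$ when all cycles of $\sigma$ have length at most $K$;
- all mixtures of mutually distinguishable groups of at most $K$ bosons, such as those of Ref. [20].

Call an output *regular* if it has no collisions and $|n-(\eta+\kappa)N|\le N^{2/3}$. For $M\gg N^2$ these outputs carry weight $1-o(1)$. Let $\mathcal D_0\le\mathcal D$ be their contribution to the distance.

The functions $p^{(K)}$ and $p^{(K)}_+$ can be negative, so a sampler has to correct them. We write $\hat p^{(K)}$ and $\hat p^{(K)}_+$ for their normalized positive parts, taken on the regular outputs when $M\gg N^2$ and on all outputs otherwise.

### Exact distance in the no-collision regime

Define

$$\theta=\frac{\xi\eta}{\sqrt{\eta+\kappa}},\qquad \Sigma_K^2=\sum_{k>K}\frac{\theta^{2k}}k,\qquad D_K=\operatorname{erf}\Big(\frac{\Sigma_K}{\sqrt8}\Big). \tag{3}$$

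Without dark counts $\theta=\xi\sqrt\eta$, and $\theta<1$ whenever there is any noise.

**Theorem 1.** *Let $M/N^2\to\infty$ and $\theta<1$, and fix $K\ge1$.*

*(a) Every approximation $q$ of order $K$, and also $q=\hat p^{(K)}$, satisfies*

$$\mathcal D(p,q)\ge\mathcal D_0(p,q)\ge D_K-o(1). \tag{4}$$

*(b) The bound is attained: $\mathcal D_0(p,p_+^{(K)})\to D_K$ and $\mathcal D(p,\hat p_+^{(K)})\to D_K$.*

*(c) $\mathcal D_0(p,p^{(K)})$ converges to a constant between $D_K$ and $\theta^{K+1}/\sqrt{8(1-\theta^2)}$.*

The upper estimate in (c) is essentially that of Refs. [3–5]. Since $\Sigma_K\ge\theta^{K+1}/\sqrt{K+1}$, no approximation of order $K$ improves on it by more than a factor $O(\sqrt K)$ at fixed noise.

### An optimal efficient distinguisher

For $k\ge2$ consider the real statistic

$$C_k=\frac1{\sqrt{k(N)_k(n)_k}}\sum_{\mathbf j,\mathbf b}\ \prod_{a=1}^kX_{j_a,b_a}X^*_{j_{a+1},b_a},\qquad j_{k+1}=j_1, \tag{5}$$

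summed over sequences of $k$ distinct rows and $k$ distinct columns. We show that in a single run the $C_k$ are asymptotically independent normal variables of unit variance. Interference of order $k$ shifts the mean of $C_k$ from zero to

$$\beta_k=\theta^k/\sqrt k. \tag{6}$$

This leads to the following test. Fix $R>K$ and put $\Sigma_{K,R}^2=\sum_{k=K+1}^R\beta_k^2$. In each of $T$ runs compute

$$\Lambda=\sum_{k=K+1}^R\beta_kC_k,$$

setting $\Lambda=0$ if the output is not regular. Accept the device if the sample mean of $\Lambda$ exceeds $\Sigma_{K,R}^2/2$.

**Theorem 2.** *Assume the conditions of Theorem 1 and fix $T$ and $R$. Let $q$ be $\hat p^{(K)}$, $\hat p_+^{(K)}$ or any nonnegative approximation of order $K$.*

*(a) The probabilities of rejecting $p$ and of accepting $q$ both tend to $\Phi(-\sqrt T\,\Sigma_{K,R}/2)$. A randomized implementation with the same limits takes $O(N^3\ln N)$ arithmetic operations per run, with a constant depending on $R$.*

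*(b) For $q=\hat p_+^{(K)}$, the mean of the two error probabilities of any test on $T$ runs, efficient or not, is at least $\Phi(-\sqrt T\,\Sigma_K/2)-o(1)$.*

For a target error $\alpha=\Phi(-z_\alpha)<1/2$, the threshold number of runs is therefore

$$T_*=4z_\alpha^2/\Sigma_K^2. \tag{7}$$

Any $T>T_*$ suffices with $R$ large enough, and no $T<T_*$ does. The single statistic $C_{K+1}$ already comes within a factor $1/(1-\theta^2)$ of this threshold.

As an example, take $\eta=0.8$, $\xi=1$, $\nu=0$ and $K=3$, as in Fig. 2(b) of Ref. [6]. Eq. (1) is below $0.038$ at every density and is $o(N^{-4})$ in the no-collision regime. Eqs. (3) and (7) give $D_3\approx0.22$ and $T_*\approx34$ for $\alpha=0.05$.

The noiseless case follows by thinning, because $\Sigma_K\to\infty$ as $\theta\to1$. Ideal boson sampling is thus at distance at least $1-o(1)$ from every approximation of fixed order. One run separates it from any nonnegative one, in polynomial time and with any prescribed constant error.

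### Approximations of growing order

An inverse polynomial error requires $K$ to grow with $N$. The exponential rate remains exact in that range.

**Theorem 3.** *Let $\kappa=0$, $\theta<1$, $1\le K=o(N^{1/8})$ and $M/(KN^2)\to\infty$. For $q=p^{(K)}$ or $q=p_+^{(K)}$ and all large $N$,*

$$\frac{\sqrt{1-\theta^2}}{6(K+1)}\,\theta^{K+1}\le\langle\mathcal D_0(p,q)\rangle\le\frac{\theta^{K+1}}{\sqrt{1-\theta^2}}. \tag{8}$$

For $\xi=1$ the proof also covers the signed low-degree approximation of Go and Jeong [14]. Hence, for $M\gg N^2\ln N$, a mean error $\epsilon=N^{-a}$ in these approximations requires $K\ge(1-o(1))\ln\epsilon/\ln\theta$.

### Beyond the no-collision regime

When collisions occur, they expose the truncation directly. Put

$$\lambda_N=\frac{(\eta+\kappa)^2N^2}{2M},\qquad t=\frac{\xi^2\eta^2}{(\eta+\kappa)^2}.$$

**Theorem 4.** *Let $M\ge N$ and fix $K\ge1$.*

*(a) If $\lambda_N\to\lambda\in(0,\infty)$, then*

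$$\mathcal D(p,p^{(K)})\ge e^{-\lambda}\Big|\sum_{i>K/2}\frac{(-t\lambda)^i}{i!}\Big|-o(1), \tag{9}$$

*and the constant on the right is positive.*

*(b) If $\lambda_N\to\infty$, then $\mathcal D(p,p^{(1)})\to1$, and $\mathcal D(p,p^{(K)})\to\infty$ for $K\ge2$.*

*(c) If $\lambda_N/\ln N\to\infty$, then counting collisions in one thinned run distinguishes $p$ from $\hat p^{(K)}$ with vanishing error.*

The divergence in (b) means that the negative part of $p^{(K)}$ has unbounded mass, so $p^{(K)}$ is far from every probability distribution.

Every sequence $M(N)$ has a subsequence along which $\lambda_N$ converges in $[0,\infty]$. Theorems 1 and 4, with thinning in the noiseless case, therefore give

$$\liminf_{N\to\infty}\ \inf_{M\ge N}\ \langle\mathcal D(p,p^{(K)})\rangle>0. \tag{10}$$

## 3 Discussion

The factor $\rho^{K+1}$ in Eq. (1) comes from the choice of test. A dilute sample says little about any one port, but it contains of order $N^{2k}$ cycles of length $k$. Together these carry a fixed amount of information about interference of order $k$, and the statistics $C_k$ extract all of it in the limit.

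Passing the test does not certify computational hardness. At fixed loss, the samplers of Refs. [14, 15] can be run with error much smaller than $1/T$, and they then pass every test on $T$ runs. What the test rules out is a sampler limited to order $K$.

Our results are asymptotic and assume Haar-random interferometers with uniform noise. They do not cover a fixed $\nu>0$ at vanishing density, where almost all counts are dark. For $M=O(N^2)$ we have treated only the truncation $p^{(K)}$, and for $N^2/\ln N\lesssim M\lesssim N^2$ only its signed version, which is the one considered in Ref. [6]. It remains open whether Eq. (4) holds for all approximations of order $K$ at all densities.

## Appendix A: Gaussian approximation of the interferometer

In Appendices A–D, $\mathbb E$ and $\|\cdot\|$ denote the mean and the $L^2$ norm for independent standard complex Gaussian entries $X_{jb}$, and $\varepsilon=N^2/M\to0$. Related approximations for orthogonal matrices are proved in Ref. [21]. We need an $L^2$ version because our measures are signed.

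**Lemma 1.** *Let $m=O(N)$, and let $h$ be the density of an $N\times m$ block of $\sqrt M\,U$ relative to the Gaussian law. Then $\|h-1\|=O(\varepsilon+e^{-cN})$ for some $c>0$.*

*Proof.* Put $Q=N+m$. For $M\ge Q$, an $N\times m$ block $V$ of $U$ has density [22]

$$\pi^{-Nm}\prod_{a=1}^m\frac{(M-a)!}{(M-N-a)!}\ \det(I-VV^\dagger)^{M-Q}$$

on the set $VV^\dagger\le I$. Let $w_1,\dots,w_N$ be the eigenvalues of $XX^\dagger$. Where $h>0$,

$$\ln h=\sum_{a=1}^m\sum_{i=0}^{N-1}\ln\Big(1-\frac{a+i}M\Big)+\sum_i\Big[w_i+(M-Q)\ln\Big(1-\frac{w_i}M\Big)\Big].$$

Use $\ln(1-x)\le-x$ in the first sum and $\ln(1-x)\le-x-x^2/2$ in the second. This gives

$$\ln h\le-\frac{NmQ}{2M}+\sum_i\psi(w_i),\qquad \psi(w)=\frac QMw-\frac{M-Q}{2M^2}w^2. \tag{A1}$$

Since $\mathbb E\sum w_i=Nm$ and $\mathbb E\sum w_i^2=NmQ$, the right side has mean $NmQ^2/(2M^2)=O(\varepsilon^2)$.

For large $N$, $\psi$ decreases on $w\ge2Q$. Replacing each $w_i$ by $\min(w_i,9Q)$ in Eq. (A1) therefore gives another upper bound $\Psi(X)$ on $\ln h$. The largest singular value of $X$ exceeds $2\sqrt Q+x$ with probability at most $e^{-x^2}$, so the replacement changes the mean by an exponentially small amount.

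The function $s\mapsto\psi(\min(s^2,9Q))$ has Lipschitz constant $O(N^{3/2}/M)$. By the Hoffman–Wielandt inequality for the $N$ singular values, $\Psi$ is $O(\varepsilon)$-Lipschitz in the Frobenius norm. Gaussian concentration now gives

$$\mathbb Eh^2\le\mathbb Ee^{2\Psi}\le\exp\big(2\mathbb E\Psi+O(\varepsilon^2)\big).$$

The claim follows from $\|h-1\|^2=\mathbb Eh^2-1$. ∎

**Lemma 2.** *Let $n=O(N)$, and let $\phi=\phi_N(X)$ be real with $\|\phi\|=O(1)$. Put $\bar\phi(U)=M^{-n}\sum_{\mathbf l}\phi(X)$, summed over collision-free $\mathbf l$. Then $\langle|\bar\phi-\mathbb E\phi|\rangle\to0$.*

*Proof.* First let $\phi$ be uniformly bounded. All but a fraction $O(\varepsilon)$ of the pairs $(\mathbf l,\mathbf l')$ consist of $2n$ distinct ports. Lemma 1 with $m=n$ and $m=2n$ gives $\langle\bar\phi\rangle=\mathbb E\phi+o(1)$ and $\langle\bar\phi^2\rangle=(\mathbb E\phi)^2+o(1)$, as required.

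In general, split off $\phi'=\phi\,\mathbf 1_{|\phi|>A}$. Both $\mathbb E|\phi'|$ and $\langle|\bar\phi'|\rangle\le\mathbb E[h|\phi'|]$ are at most $\|\phi\|^2/A+\|h-1\|\,\|\phi\|$. Let $N\to\infty$ and then $A\to\infty$. ∎

Below, $n=n(N)$ is any sequence with $\pi_n>0$ and $|n-(\eta+\kappa)N|\le N^{2/3}$. Limits valid for all such sequences are uniform in $n$, and these $n$ have total weight $1-o(1)$. By Eq. (2) and Lemma 2, sums over regular outputs can thus be replaced by Gaussian means.

## Appendix B: Expansion in cycles

Regard the rows and columns of $X$ as vertices and its entries as edges. For $k\ge2$, a *$k$-cycle* is a term of Eq. (5) up to cyclic shift, and its weight is the product shown there. Reversing its orientation conjugates the weight. A *1-cycle* is a single edge with weight $|X_{jb}|^2-1$. Put

$$C_1=(Nn)^{-1/2}\sum_{j,b}(|X_{jb}|^2-1),\qquad\beta_1=\eta/\sqrt{\eta+\kappa}.$$

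The statistic $C_1$ is a linearized form of the row-norm statistic of Ref. [8]. For every $k\ge1$ there are $\mathcal N_k=(N)_k(n)_k/k$ cycles of length $k$, and their weights sum to $\sqrt{\mathcal N_k}\,C_k$.

Let $\Gamma$ be a collection of vertex-disjoint cycles of total length $s=|\Gamma|$, and let $X_\Gamma$ be the product of their weights. The $X_\Gamma$ are orthonormal, because $1,x,x^*,|x|^2-1$ are orthonormal for one Gaussian entry $x$.

A collection is specified by $s$ columns, an injection of these into the rows, and a permutation $\sigma_\Gamma$ of the chosen rows. There are thus $(N)_s(n)_s$ collections of size $s$, with cycle types distributed as in $S_s$.

In Eq. (2), write $|X_{jb}|^2=1+(|X_{jb}|^2-1)$ at each fixed point and expand. A given $\Gamma$ occurs once for each $(B,\mathbf j)$ that extends its columns and injection. Given $r$, this has probability $(r)_s/[(n)_s(N)_s]$. Hence for any $J'$,

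$$L_{J'}=\sum_\Gamma\frac{g_s\,J'(\sigma_\Gamma)}{\sqrt{(N)_s(n)_s}}\,X_\Gamma,\qquad g_s=\frac{\mathrm{avg}_r\,(r)_s}{\sqrt{(N)_s(n)_s}}\le1. \tag{B1}$$

The part of size $s$ has squared norm $g_s^2$ times the average of $|J'(\sigma_\Gamma)|^2$ over $|\Gamma|=s$.

If $\kappa=0$, then $r=n$. If $\kappa>0$, then $\pi_n\ge e^{-O(N^{1/3})}$. By Hoeffding's inequality, any fixed deviation of $r/N$ from $\eta$ then has exponentially small probability, even given $n$. In both cases $g_s\to\beta_1^s$ for fixed $s$.

The norms $\|L_{J'}\|$ are bounded, and the parts with $s>s_0$ are small for large $s_0$ uniformly in large $N$, in each of the cases we need:

- For $J'$ of order $K$, the fractions of permutations in $S_s$ with no cycle longer than $K$ sum over $s$ to $\exp\sum_{k\le K}1/k$.
- For $J'=J$ and $\xi<1$, the average of $|J|^2$ is at most $\sum_{c\le s}\xi^{2(s-c)}/c!$, which is summable in $s$.
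- For $J'=J$ and $\xi=1$ we have $\beta_1=\theta<1$. For any $b\in(\beta_1,1)$, $g_s\le\mathrm{avg}_r\,(r/\sqrt{Nn})^s\le b^s+e^{-cN}$, and $s\le N$.

For a cycle type $\mathbf c=(c_1,c_2,\dots)$, let $H_{\mathbf c}$ be the product $\prod_kC_k^{c_k}$ with all terms deleted in which two cycles share a vertex. Let $\mathrm{He}_c$ denote the monic Hermite polynomials.

**Lemma 3.** *The $C_k$ converge jointly, with all moments, to independent standard normal variables $Z_k$. For fixed $\mathbf c$, $\|H_{\mathbf c}-\prod_k\mathrm{He}_{c_k}(C_k)\|\to0$.*

*Proof.* Each $C_k$ is itself of the form $H_{\mathbf c}$. Expand the mean of a fixed product of such factors as a sum over tuples of cycles. If their total length is $s$, they have $2s$ vertices counted with multiplicity, and the normalization is of order $N^{-s}$.

A term vanishes unless every edge used, and hence every vertex used, lies on at least two cycles. Terms with a vertex on three or more cycles have at most $s-1$ distinct vertices and contribute $O(1/N)$. In the remaining terms, the two cycles through a vertex use the same edges there, so the cycles coincide in disjoint pairs. Such a term equals $1$ if paired cycles have conjugate weights, and $0$ otherwise.

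The limit therefore counts the pairings of cycles of equal length with no pair inside one factor $H_{\mathbf c}$. This is the diagram formula for the mean of the corresponding product of the $\prod_k\mathrm{He}_{c_k}(Z_k)$ [23]. The first claim follows, and the second follows by expanding the square. ∎

By Eq. (B1), the coefficient of $H_{\mathbf c}$ in $L_J$ tends to $\prod_k\beta_k^{c_k}/c_k!$. Write $L,L_+,L^{(K)}$ for the functions $L_{J'}$ of $p,p_+^{(K)},p^{(K)}$. We combine Lemma 3, the tail bounds and the identity $\sum_c\beta^c\mathrm{He}_c(z)/c!=e^{\beta z-\beta^2/2}$. Jointly with the $C_k$, we obtain in distribution

$$L\to F=\prod_{k\ge1}e^{\beta_kZ_k-\beta_k^2/2},\qquad L_+\to F_+=\prod_{k\le K}e^{\beta_kZ_k-\beta_k^2/2}, \tag{B2}$$

$$L^{(K)}\to F^{(K)}=e^{\beta_1Z_1-\beta_1^2/2}\sum_{2c_2+3c_3+\dots\le K}\ \prod_{k\ge2}\frac{\beta_k^{c_k}}{c_k!}\mathrm{He}_{c_k}(Z_k). \tag{B3}$$

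Since the norms are bounded, means also converge for almost everywhere continuous functions bounded by a constant times $1+|L|+|L_+|+|L^{(K)}|$.

## Appendix C: Proof of Theorems 1 and 2

**Law of the statistic.** Let $\chi$ be a bounded, almost everywhere continuous function of $C=(C_{K+1},\dots,C_R)$. Eq. (B2) gives

$$\mathbb E[L\,\chi(C)]\to\mathbb E\chi(Z+\beta). \tag{C1}$$

For any $J'$ of order $K$ we claim that

$$\mathbb E[L_{J'}\,\chi(C)]\to\mathbb E\chi(Z). \tag{C2}$$

Let $P$ be a finite part of the Hermite expansion of $\chi$, including the constant term $\mathbb E\chi(Z)$. By Eq. (B1), $\mathbb EL_{J'}=1$, and $L_{J'}$ is orthogonal to every $H_{\mathbf c}$ containing a cycle longer than $K$. Lemma 3 then gives $\mathbb E[L_{J'}P(C)]\to\mathbb E\chi(Z)$. The remainder is at most $\|L_{J'}\|\,\|\chi(C)-P(C)\|$. The second factor tends to $\|\chi(Z)-P(Z)\|$, which can be made arbitrarily small. This proves Eq. (C2).

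The same limit holds for $\hat p^{(K)}$ and $\hat p_+^{(K)}$, because $\max(F^{(K)},0)$ and $F_+$ depend only on $Z_1,\dots,Z_K$.

By Lemma 2, the regular outputs have weight $1-o(1)$ under $p$ and under each $q$. On them, the distribution function of $\Lambda$ at fixed $U$ converges to a normal one of variance $\Sigma_{K,R}^2$. Its mean is $\Sigma_{K,R}^2$ under $p$ and $0$ under $q$.

**Theorem 1.** Splitting the regular outputs at $\Lambda=\Sigma_{K,R}^2/2$ gives $\mathcal D_0\ge2\Phi(\Sigma_{K,R}/2)-1-o(1)$. Since $R$ is arbitrary, (a) follows.

By Lemma 2 and Eq. (B2),

$$\mathcal D_0(p,p_+^{(K)})\to\tfrac12\mathbb E|F-F_+|=\tfrac12\mathbb E\big|e^{\Sigma_KZ_1-\Sigma_K^2/2}-1\big|=D_K.$$

As $F_+>0$, the negative part of $p_+^{(K)}$ on regular outputs has vanishing mass. This gives (b).

Likewise $\mathcal D_0(p,p^{(K)})\to\frac12\mathbb E|F-F^{(K)}|$. The common factor containing $Z_1$ is positive, is independent of the rest and has mean one, so it drops out. The rest has squared norm

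$$\sum_{s>K}\theta^{2s}\frac{d_s}{s!}\le\frac{\theta^{2K+2}}{2(1-\theta^2)},$$

where $d_s\le s!/2$ is the number of derangements. This gives (c).

**Theorem 2.** The runs are independent given $U$, so the error probabilities in (a) follow from the law of $\Lambda$.

For (b), the smallest possible sum of the two error probabilities is the mean, under $q$, of $\min\{1,\prod_{i=1}^Tp(\mathbf l_i)/q(\mathbf l_i)\}$. Apply Lemma 2 to $\max(L_+,0)\,\mathbf 1_{L\le xL_+}$ for each $x>0$. It shows that the law of $p/q$ under $q=\hat p_+^{(K)}$ converges to that of $e^{\Sigma_KZ_1-\Sigma_K^2/2}$. The smallest sum therefore tends to $2\Phi(-\sqrt T\,\Sigma_K/2)$.

To evaluate $C_k$ we use color coding [24], which Refs. [14, 15] use for simulation. Give each row and column an independent uniform color in $\mathbb Z_k$. Let $X^{a,b}$ be the block with row color $a$ and column color $b$, and set

$$\tilde C_k=\frac{k^{2k}}{\sqrt{k(N)_k(n)_k}}\operatorname{Re}\operatorname{tr}\prod_{a=1}^kX^{a,a}(X^{a+1,a})^\dagger.$$

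This takes $O(N^3)$ operations. The trace contains only terms of Eq. (5), each with probability $k^{-2k}$, so $\tilde C_k$ is an unbiased estimator of $C_k$. By orthonormality, its mean square over the colors and Gaussian $X$ is at most $k^{2k-1}$.

Average over $\lceil\ln N\rceil$ colorings. Any fixed deviation from $C_k$ then has Gaussian probability $o(1)$. Its Haar-averaged probability under $p$ or $q$ is at most $\|L_{J'}\|\,(o(1)+\|h-1\|)+o(1)=o(1)$, by Cauchy–Schwarz. ∎

## Appendix D: Proof of Theorem 3

Put $k=K+1$. We first show that

$$\mathbb EC_k^4\le3+o(1)\qquad\text{for }2\le k=o(N^{1/8}). \tag{D1}$$

Expand the fourth power of Eq. (5). In a nonzero term, every edge and vertex used lies on at least two of the four cycles. Call a vertex *special* if it lies on three or more, and let $u$ be the number of special vertices. Terms with $u=0$ are pairings, as in Lemma 3, and contribute at most $3$.

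Let $u\ge1$. The two cycles through a nonspecial vertex use the same two edges there, so they run together until they reach a special vertex. Every cycle contains a special vertex. Otherwise it would coincide with a second cycle and avoid the other two, forcing $u=0$.

The pattern of coincidences among all indices is therefore determined by two pieces of data at each special vertex:

- its position on, or absence from, each of the four cycles;
- which of the at most eight edge ends at that vertex coincide.

There are thus at most $(Ak^4)^u$ patterns, with $A$ an absolute constant. If $u_1$ rows and $u_2$ columns are special, a pattern has at most $2k-u_1/2$ rows and $2k-u_2/2$ columns. Since $n\le N$, it has at most $(Nn)^{2k}n^{-u/2}$ labelings.

Each term is at most $2^u$. Indeed, only an edge used four times can give a factor $2$, and such edges join two special vertices of the first cycle. Since $(N)_k(n)_k\sim(Nn)^k$, the terms with $u\ge1$ contribute $O\big(\sum_{u\ge1}(2Ak^4/\sqrt n)^u\big)=o(1)$. This proves Eq. (D1).

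Now let $\Delta=L-L_{J'}$, where $q=p_{J'}$. Here $g_s^2=(n)_s/(N)_s\le(n/N)^s$ and $(n/N)^k\sim\eta^k$. Only permutations that move $m\ge k$ points enter $\Delta$, and a fraction at most $1/c!$ of $S_{m+c}$ has exactly $c$ fixed points. Eq. (B1) gives

$$\|\Delta\|^2\le\sum_{m\ge k}\sum_{c\ge0}\frac{\xi^{2m}(n/N)^{m+c}}{c!}\le(e+o(1))\frac{\theta^{2k}}{1-\theta^2},\qquad \mathbb E[\Delta C_k]=\frac{\xi^kg_k}{\sqrt k}\sim\frac{\theta^k}{\sqrt k}. \tag{D2}$$

By Hölder's inequality, $(\mathbb E[\Delta C_k])^2\le\mathbb E|\Delta|\;\|\Delta\|\,(\mathbb EC_k^4)^{1/2}$. Hence

$$(1-o(1))\sqrt{\frac{1-\theta^2}{3e}}\ \frac{\theta^k}k\le\mathbb E|\Delta|\le\|\Delta\|.$$

The Haar-averaged contribution of a given $n$ to $\mathcal D_0$ is $\frac12\pi_n(M)_nM^{-n}\,\mathbb E[h|\Delta|]$. By Lemma 1, replacing $h$ by $1$ changes the last mean by at most $\|h-1\|\,\|\Delta\|=o(\theta^k/k)$. Eq. (8) follows because $2\sqrt{3e}<6$ and $\sqrt e<2$.

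For $\xi=1$, the approximation of Ref. [14] keeps the orthogonal components that involve at most $K$ input ports. These are the terms with $|\Gamma|\le K$ in Eq. (B1), so Eq. (D2) holds for it too. ∎

## Appendix E: Proof of Theorem 4

Thin the counts with a probability $\zeta=\zeta(N)$ such that $\zeta\rho\to0$, and put $\mu=\zeta^2\lambda_N$. Let $m_l$ be the number of counts kept in port $l$, and let $Y$ be the number of ports with $m_l\ge2$. We write $E_q$ for the mean under a possibly signed $q$ at fixed $U$.

**Factorial moments.** Suppose that port $l$ occurs $s_l$ times in $(l_1,\dots,l_s)$. The product form of Eq. (2) gives, for the mean of $\prod_l(m_l)_{s_l}$ under $p_{J'}$,

$$G(l_1,\dots,l_s)=\zeta^s\sum_{B\subseteq\{1,\dots,s\}}\nu^{s-|B|}\eta^{|B|}\sum_{\mathbf j}\sum_\sigma J'(\sigma)\prod_{b\in B}U_{j_b,l_b}U^*_{\sigma(j_b),l_b}. \tag{E1}$$

Here $\mathbf j$ runs over injections of $B$ into the rows, and $\sigma$ permutes $\mathbf j(B)$.

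Fix the permutation of $B$ induced by $\sigma$. By Cauchy–Schwarz, the sum over $\mathbf j$ is bounded in modulus by its value at the identity. With $v_l=\zeta(\nu+\eta\sum_{j\le N}|U_{jl}|^2)\le\eta+\kappa$, this gives

$$|G|\le s!\prod_bv_{l_b}\ \text{ for }p,\qquad |G|\le s^K\prod_bv_{l_b}\ \text{ for }p^{(K)}. \tag{E2}$$

The same argument applied to Eq. (2) gives the pointwise bound $|p^{(K)}|\le N^Kp^{(1)}$, where $p^{(1)}$ describes classical particles.

Put $V_2=\sum_lv_l^2$ and $V_3=\sum_lv_l^3$. Since $\langle v_l^s\rangle=O((\zeta\rho)^s)$ for fixed $s$, we have $V_2=O(\mu)$ and $V_3=o(\mu)$ in probability.

We claim that for fixed $c$, and for $q=p$ or $q=p^{(K)}$,

$$E_q(Y)_c=2^{-c}\sum_{l_1,\dots,l_c\ \mathrm{distinct}}G(l_1,l_1,\dots,l_c,l_c)+O(V_2^{c-1}V_3). \tag{E3}$$

For $p$, this follows from Eq. (E2) and $0\le\binom m2-\mathbf 1_{m\ge2}\le2\binom m3$.

For $p^{(K)}$, insert $\mathbf 1_{m\ge2}=\sum_{s\ge2}(-1)^s(s-1)\binom ms$ at each of the $c$ ports. The pointwise bound justifies taking means term by term. Apply Eq. (E2) together with $\sum_is_i\le\prod_is_i$, which holds when all $s_i\ge2$. This gives Eq. (E3), and also

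$$|E_{p^{(K)}}(Y)_c|\le(AV_2)^c\quad\text{for all }c, \tag{E4}$$

with $A$ depending only on $K$ and $\eta+\kappa$.

In the main term of Eq. (E3), fix $B$, $\mathbf j$ and $\sigma$, and average the corresponding product of entries of $\sqrt M\,U$ over $l_1,\dots,l_c$. Any fixed number of these entries converge, with all moments, to independent Gaussians. The first two moments of the average then show that it converges in mean square to the Gaussian mean. By symmetry, the convergence is uniform in $\mathbf j$.

That mean is $1$ if $\sigma$ only exchanges bosons within the same port, and $0$ otherwise. Summing over $B$ and $\mathbf j$, a port without an exchange contributes $\mu$ and a port with an exchange contributes $t\mu$. The truncation allows at most $K/2$ exchanges. Therefore

$$\frac{E_p(Y)_c}{\mu^c}\to(1+t)^c,\qquad \frac{E_{p^{(K)}}(Y)_c}{\mu^c}\to\sum_{i\le K/2}\binom cit^i. \tag{E5}$$

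Suppose $\mu$ converges to a positive constant, again denoted $\mu$. Under $p$, $Y$ is then asymptotically Poisson with mean $(1+t)\mu$. Under $p^{(K)}$, Eq. (E4) lets us pass to the limit term by term in $z^Y=\sum_c(z-1)^c(Y)_c/c!$, which gives

$$E_{p^{(K)}}z^Y\to e^{\mu(z-1)}\sum_{i\le K/2}\frac{[t\mu(z-1)]^i}{i!}. \tag{E6}$$

**Part (a).** Here $\rho\to0$, so we may take $\zeta=1$. Comparing the weights of the event $Y=0$, that is, setting $z=0$, gives Eq. (9). The Taylor remainder of $e^{-t\lambda}$ is nonzero by Lagrange's formula.

**Part (b).** Any fixed $\mu$ is now available, with $\zeta=\sqrt{\mu/\lambda_N}\to0$. For $K=1$ the limiting laws of $Y$ are Poisson with means $(1+t)\mu$ and $\mu$, and their distance tends to $1$ as $\mu\to\infty$.

For $K\ge2$, take $z$ on the unit circle with argument $\mu^{-1/2}$. The modulus of the right side of Eq. (E6) grows like $\mu^{\lfloor K/2\rfloor/2}$. Since $2\mathcal D\ge|E_{p^{(K)}}z^Y|-1$ and $\mu$ is arbitrary, $\mathcal D\to\infty$.

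**Part (c).** Let $\zeta\to0$ slowly enough that $\mu/\ln N\to\infty$, and accept if $Y>(1+t/2)\mu$. By Eq. (E5) with $c=1,2$ and Chebyshev's inequality, $p$ is accepted with probability $1-o(1)$.

Under $p^{(1)}$ the particles are independent, so the $m_l$ are negatively associated and Chernoff's bound applies to $Y$ [25]. The mean of $Y$ is $(1+o(1))\mu$, so $p^{(1)}$ is accepted with probability at most $e^{-a\mu}$ for some $a=a(t)>0$.

The positive part of $p^{(K)}$ has mass at least one, so $\hat p^{(K)}\le N^Kp^{(1)}$. Hence $\hat p^{(K)}$ is accepted with probability at most $N^Ke^{-a\mu}\to0$. ∎
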